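\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Wt}{\widetilde W^{s,p}(\Omega)}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[H\"older stability for fractional $p\,$-Laplace equations]{H\"older stable determination of coefficients in a fractional $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

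\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the coefficient of a fractional $p\,$-Laplace equation from exterior measurements. For every $p>2$ that is not an even integer, we prove a \emph{H\"older stability} estimate for the conductivity in the whole domain. The measurement sets may be arbitrarily small, far from the domain and disjoint. The estimate holds in a negative Sobolev norm for conductivities that are merely measurable in the domain, and in the uniform norm for H\"older continuous ones. In the linear case $p=2$, logarithmic stability is known to be optimal. We also prove H\"older stability for interior perturbations of a general two-point coefficient. For even $p$ and $sp<1$ we show that this second estimate fails with every exponent.

\medskip
\noindent{\bf Keywords.} Inverse problems, fractional $p\,$-Laplacian, H\"older stability, partial data, instability.

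\noindent{\bf Mathematics Subject Classification (2020)}: Primary 35R30; secondary 35R11, 35J92, 44A12.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the stability of an inverse problem for a nonlinear nonlocal equation. Let $\Omega\subset\R^n$, $n\ge1$, be a bounded Lipschitz domain with exterior $\Omega_e=\R^n\setminus\overline\Omega$, and let $0<s<1$ and $1<p<\infty$. We consider
\begin{equation}\label{eq:pde}
\begin{cases}
\Div_s(\sigma|d_su|^{p-2}d_su)=0&\text{in }\Omega,\\
u=f&\text{in }\Omega_e.
\end{cases}
\end{equation}
A \emph{coefficient} is a measurable function $\sigma\colon\R^n\times\R^n\to\R$ with
\[
\sigma(x,y)=\sigma(y,x),\qquad \lambda\le\sigma(x,y)\le\lambda^{-1},
\]
where $\lambda\in(0,1)$ is fixed. Put
\[
k(x,y)=|x-y|^{-n-sp},\qquad J(t)=|t|^{p-2}t,\qquad \delta u=u(x)-u(y).
\]
The operator in \eqref{eq:pde} is defined by the form
\[
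\cB_\sigma(u,\varphi)=\int_{\R^{2n}}\sigma\,k\,J(\delta u)\,\delta\varphi\,dxdy .
\]
If $\sigma(x,y)=\gamma^{1/2}(x)\gamma^{1/2}(y)$, we call $\gamma$ a \emph{conductivity} and use the index $\gamma$ in place of $\sigma$.

The \emph{Dirichlet-to-Neumann} (DN) map is given by $\langle\Lambda_\sigma f,g\rangle=\cB_\sigma(u_f,g)$, where $u_f$ solves \eqref{eq:pde}. For open sets $W_1,W_2\subset\Omega_e$, the distance between two DN maps is
\[
\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{W_1,W_2}
=\sup|\langle\Lambda_{\sigma_1}f-\Lambda_{\sigma_2}f,g\rangle|.
\]
The supremum runs over $f\in C_c^\infty(W_1)$ and $g\in C_c^\infty(W_2)$ in the unit ball of $W^{s,p}(\R^n)$.

Kar, Lin and Zimmermann \cite{KLZ22} introduced the inverse problem for \eqref{eq:pde}. They reconstructed $\sigma(x,x)$ in the measurement set, with a Lipschitz estimate, and obtained uniqueness in $\Omega$ when this function is real-analytic. We ask for the interior counterpart of their reconstruction and stability results.

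\begin{question}
Can the coefficient be reconstructed inside $\Omega$ from measurements on small exterior sets, with an error bounded by a power of the error in the data?
\end{question}

For $p=2$ the answer is negative. We show that it is positive for all $p>2$ other than the even integers.

\subsection{The \texorpdfstring{$p\,$}{p}-Calder\'on problem}

The local analogue of \eqref{eq:pde} is $\operatorname{div}(\gamma|\nabla u|^{p-2}\nabla u)=0$. For $p=2$ and $n\ge3$, the boundary DN map determines a smooth $\gamma$ \cite{SU87}. The stability is logarithmic \cite{Al88}, and this cannot be improved \cite{Ma01}.

For $p\ne2$, the boundary value and the normal derivative of $\gamma$ were recovered in \cite{SZ12,Br16}, and convex hulls of inclusions in \cite{BHKS18}. Uniqueness of smooth weights was proved in the plane by C\^arstea and Feizmohammadi \cite{CF25}. For $n\ge3$ it was proved by Qiu, Xu, Zhao and Zhou \cite{QXZZ26}, who report that a preprint of Colbrook states the same result.

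\subsection{Nonlocal inverse problems}

The fractional Calder\'on problem was solved by Ghosh, Salo and Uhlmann \cite{GSU20}. R\"uland and Salo proved that it is logarithmically stable and no better \cite{RS20,RS18}.

For \eqref{eq:pde} with $p=2$, uniqueness of the conductivity goes back to Covi, Railo and Zimmermann \cite{CRZ22}. Uhlmann and Zimmermann \cite{UZ26} recently extended it to bounded measurable conductivities. Covi, Railo, Tyni and Zimmermann \cite{CRTZ24} proved logarithmic stability and its optimality. If $W_1$ and $W_2$ are disjoint, even uniqueness fails \cite{RZ23}.

For $p\ne2$, Grube \cite{Gr26} established a unique continuation principle for the fractional $p\,$-Laplacian. We are not aware of an earlier interior stability estimate for \eqref{eq:pde} with $p\neq2$. Our proofs do not use unique continuation.

\subsection{Main results}

Fix $0<\alpha<1$ and $L>0$. We say that $\sigma$ \emph{factorizes on} an open set $W\subset\Omega_e$, with exterior factor $a$, if
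\[
\sigma(x,y)=a(x)b(y)\quad\text{for }x\in W,\ y\in\Omega,
\]
where $\lambda\le a,b\le\lambda^{-1}$ and $\|a\|_{C^\alpha(W)}\le L$. This places no restriction on $\sigma$ in $\Omega\times\Omega$, and $b$ need only be measurable. Let $\cP_d$ be the space of real polynomials on $\R^n$ of degree at most $d$, with a fixed Euclidean norm $|\cdot|$. For $x_0\in W$ put $\cI(y)=(y-x_0)/|y-x_0|^2$.

The first theorem says that exterior values of polynomial size can prescribe the solution in $\Omega$, whatever the coefficient is there.

\begin{theorem}[Interior reconstruction]\label{thm:main}
Let $2<p<\infty$, $x_0\in W\subset\Omega_e$, $\Omega'\Subset\Omega$ and $d\in\N$. Let $\sigma$ factorize on $W$ with exterior factor $a$. Let $P\in\cP_d$ with $|P|\le1$, and put $U=P\circ\cI$. Then there is a sequence $(\Phi_N)_{N\in\N}\subset C_c^\infty(W)$, depending on $\sigma$ only through $a$, such that the solutions $u_N$ of \eqref{eq:pde} with $f=\Phi_N$ satisfy
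\begin{enumerate}[(i)]
\item $\|\Phi_N\|_{W^{s,p}(\R^n)}\le CN^\kappa$,
\item $\|u_N\|_{L^\infty(\Omega)}\le C$,
\item $\|u_N-U\|_{L^1(\Omega)}+\|u_N-U\|_{W^{s,p}(\Omega')}\le C/N$.
\end{enumerate}
If $\sigma'$ is a coefficient equal to $\sigma$ outside $\Omega'\times\Omega'$, then
\begin{equation}\label{eq:recon}
\Big|\langle\Lambda_\sigma\Phi_N-\Lambda_{\sigma'}\Phi_N,\Phi_N\rangle-\int_{\Omega'\times\Omega'}(\sigma-\sigma')\,k\,|\delta U|^p\,dxdy\Big|\le\frac CN .
\end{equation}
Here $\kappa=\kappa(n,s,p,\alpha,d)$, and $C$ does not depend on $\sigma,\sigma',P,N$.
\end{theorem}

The integral in \eqref{eq:recon} is linear in the unknown. Inverting it, and a similar integral for conductivities, gives our two principal results. In both, $\theta>0$ depends only on $n,s,p,\alpha$, while $C$ depends also on $\lambda$, $L$ and the sets involved.

\begin{theorem}[H\"older stability for conductivities]\label{thm:cond}
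Let $p>2$ not be an even integer, and let $W_1,W_2\subset\Omega_e$ be nonempty open sets. For $j=1,2$, let $\gamma_j\colon\R^n\to[\lambda,\lambda^{-1}]$ be measurable with $\|\gamma_j\|_{C^\alpha(W_1)}\le L$. If $W_1\cap W_2=\emptyset$, assume that $\gamma_1=\gamma_2$ in $W_1\cup W_2$. Then
\[
\big\|1_\Omega(\gamma_1^{1/2}-\gamma_2^{1/2})\big\|_{H^{-1}(\R^n)}\le C\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_{W_1,W_2}^\theta .
\]
If also $\|\gamma_j\|_{C^\alpha(\Omega)}\le L$ for $j=1,2$, then
\[
\|\gamma_1-\gamma_2\|_{L^\infty(\Omega)}\le C\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_{W_1,W_2}^\theta .
\]
\end{theorem}

The conductivities need not agree in the unobserved part of the exterior.

\begin{theorem}[H\"older stability for two-point coefficients]\label{thm:kernel}
Let $p>2$ not be an even integer, let $W\subset\Omega_e$ be a nonempty open set, and let $\Omega'\Subset\Omega$. Let $\sigma_1,\sigma_2$ be coefficients that factorize on $W$ and agree outside $\Omega'\times\Omega'$. Then
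\[
\|\sigma_1-\sigma_2\|_{H^{-1}(\R^{2n})}\le C\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{W,W}^\theta .
\]
If also $\|\sigma_1-\sigma_2\|_{C^\alpha(\Omega\times\Omega)}\le L$, then
\[
\|\sigma_1-\sigma_2\|_{L^\infty(\R^{2n})}\le C\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{W,W}^\theta .
\]
\end{theorem}

The even integers are true exceptions.

\begin{theorem}[Instability for even exponents]\label{thm:even}
Let $p\ge2$ be an even integer, and assume $sp<1$ if $p\ge4$. Let $W\Subset\Omega_e$ and $\Omega'\Subset\Omega$ be nonempty open sets, and let $m\in\N$. For large $\omega$ there are smooth coefficients $\sigma_\omega$, equal to $1$ outside $\Omega'\times\Omega'$ and bounded in $C^m(\R^{2n})$, such that
\[
\|\sigma_\omega-1\|_{L^\infty(\R^{2n})}=\omega^{-m},\qquad
\|\Lambda_{\sigma_\omega}-\Lambda_1\|_{W,W}\le C_K\,\omega^{-K}\quad\text{for every }K\in\N .
\]
\end{theorem}

Thus, for $p\ge2$, $sp<1$ and $W\Subset\Omega_e$, the estimates of Theorem~\ref{thm:kernel} hold if and only if $p$ is not an even integer.

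The proof of Theorem~\ref{thm:main} starts from the relation
\[
J(t-A)+J(t+A)\approx 2(p-1)A^{p-2}\,t\qquad\text{for }|t|\ll A .
\]
An exterior value that oscillates rapidly with amplitude $A$ therefore couples each point of $\Omega$ to $W$ linearly, with strength of order $A^{p-2}$. For $p>2$ this known coupling dominates the unknown ones. The measurements then become integrals of the coefficient against $|\delta U|^p$ or $J(U)$. Unless $p$ is even, these kernels have a singularity of finite order, and inverting them costs only finitely many derivatives.

Several ingredients are classical. Linearization by a fast oscillation is known in control theory as dither \cite{ZS76}. The use of inversion to extract moments from a Riesz potential goes back to M.~Riesz \cite{Ri38}. The special role of even exponents is familiar from the theory of $L^p$ isometries and the Blaschke--L\'evy representation \cite{Ru76,Ko05}.

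The method does not apply for $1<p<2$, where $A^{p-2}\to0$, and we leave that range open. For even $p\ge4$ we do not treat the case $sp\ge1$, nor stability within the class of conductivities.

\subsection{Organization of the article}

Section~\ref{sec:prelim} contains notation and three lemmas from linear analysis. Section~\ref{sec:forward} collects what we need about the forward problem. Theorem~\ref{thm:main} is proved in Section~\ref{sec:recon}, Theorems~\ref{thm:cond} and~\ref{thm:kernel} in Section~\ref{sec:stab}, and Theorem~\ref{thm:even} in Section~\ref{sec:even}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}

For an open set $D$ we write
\[
[u]_{W^{s,p}(D)}^p=\int_{D\times D}k\,|\delta u|^p\,dxdy,\qquad
\|u\|^p_{W^{s,p}(D)}=\|u\|_{L^p(D)}^p+[u]^p_{W^{s,p}(D)}.
\]
The space $\Wt$ is the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\R^n)$. Since $\Omega$ is Lipschitz, it consists of the functions in $W^{s,p}(\R^n)$ that vanish a.e.\ outside $\Omega$. By the Poincar\'e inequality, $[\,\cdot\,]_{W^{s,p}(\R^n)}$ is an equivalent norm on it; see \cite[Section~2]{KLZ22}.

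\begin{lemma}\label{lem:interp}
Let $D=\Omega$ or $D=\Omega\times\Omega$, and let $\ell$ be its dimension. Let $h$ vanish outside $D$, with $|h|\le L$. Suppose that $0<\tau\le1$ and
\[
\Big|\int h\varphi\Big|\le L\tau\|\varphi\|_{C^m}\quad\text{for all }\varphi\in C_c^\infty(\R^\ell).
\]
Then $\|h\|_{H^{-1}(\R^\ell)}\le C\tau^{1/(m+\ell)}$. If also $\|h\|_{C^\alpha(D)}\le L$, then $\|h\|_{L^\infty}\le C\tau^{\alpha/(\alpha+m+\ell)}$.
\end{lemma}

\begin{proof}
The Sobolev embedding gives $\|h\|_{H^{-m-\ell}}\le C\tau$. Interpolation with the $L^2$ bound gives the first claim. For the second, let $\varphi\ge0$ be a bump function of radius $\rho\le1$ centered at $z\in D$. Since $\int_D\varphi\ge c\rho^\ell$, we get $|h(z)|\le C\rho^\alpha+C\tau\rho^{-m-\ell}$. Now optimize in $\rho$.
\end{proof}

\subsection{Nonlocal operators}

Derivatives of the kernel at a single point generate all polynomials in the inverted variable.

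\begin{lemma}\label{lem:poly}
Let $x_0=0$. There is a linear map $P\mapsto Q$ of $\cP_d$ into itself such that
\[
Q(\partial_x)k(x,y)\big|_{x=0}=k(0,y)\,P(\cI(y))\qquad\text{for }y\ne0 .
\]
\end{lemma}

\begin{proof}
Put $\nu=(n+sp)/2$ and $Y=\cI(y)$. For a homogeneous harmonic polynomial $H$ of degree $j$, we have the standard identities
\begin{align*}
H(\partial)|y|^{-2\nu}&=(-2)^j\nu(\nu+1)\cdots(\nu+j-1)\,H(y)|y|^{-2\nu-2j},\\
\Delta\big(H(y)|y|^{-t}\big)&=t(t+2-n-2j)\,H(y)|y|^{-t-2}.
\end{align*}
Since $2\nu>n$, the last constant is positive for $t\ge2\nu+2j$. Hence $\Delta^lH(\partial)|y|^{-2\nu}$ is a nonzero multiple of $|y|^{-2\nu}H(Y)|Y|^{2l}$. The polynomials $H(Y)|Y|^{2l}$ with $j+2l\le d$ span $\cP_d$.
\end{proof}

The next lemma is a quantitative form of the Blaschke--L\'evy representation, cf.\ \cite{Ko05}. It is the only place where we use that $p$ is not even.

\begin{lemma}\label{lem:levy}
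Let $p>2$ not be an even integer. Let $F(t)=|t|^p$ and $\mu=p$, or $F=J$ and $\mu=p-1$. Fix an integer $m>\ell+p$. Let $\Theta\in C^\infty(\R^\ell\setminus\{0\})$ be positively homogeneous of degree $\mu$, with the same parity as $F$. Then there is a Schwartz function $\psi$ such that
\[
\Theta(\xi)=\int_{\R^\ell}F(\xi\cdot P)\psi(P)\,dP,\qquad
\int_{\R^\ell}|P|^\mu|\psi(P)|\,dP\le C\|\Theta\|_{C^m(S^{\ell-1})}.
\]
\end{lemma}

\begin{proof}
Away from the origin, the Fourier transform of $|t|^p$ is
\[
-2\Gamma(p+1)\sin(\pi p/2)\,|\tau|^{-p-1},
\]
and that of $J$ is $i\tau/p$ times this function. In both cases $\widehat F(-1)\ne0$, and
\[
\widehat F(-\tau)\,\Theta(\tau\xi)=\widehat F(-1)\,|\tau|^{-1}\Theta(\xi)\qquad\text{for }\tau\ne0 .
\]
Fix a nonzero $0\le\zeta\in C_c^\infty((1,2))$ and define $\psi$ by $\widehat\psi(\xi)=c_0\Theta(\xi)\zeta(|\xi|)$. For $\xi\neq0$, the image of $\psi\,dP$ under $P\mapsto\xi\cdot P$ has a Schwartz density. Its Fourier transform is $\tau\mapsto\widehat\psi(\tau\xi)$, which vanishes near $0$. Parseval's formula gives
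\[
\int F(\xi\cdot P)\psi(P)\,dP=\frac1{2\pi}\int\widehat F(-\tau)\widehat\psi(\tau\xi)\,d\tau
=\frac{c_0\widehat F(-1)}{\pi}\,\Theta(\xi)\int_0^\infty\zeta(\tau)\frac{d\tau}\tau .
\]
Choose $c_0\in\mathbb C$ so that this equals $\Theta(\xi)$. Finally, $|\psi(P)|\le C(1+|P|)^{-m}\|\Theta\|_{C^m(S^{\ell-1})}$.
\end{proof}

\subsection*{Conventions}
From now on $p\ge2$. We write $B_r=B_r(0)$. The positive constants $c,C$ may change from line to line. They depend on $n,s,p,\alpha,\lambda,L,d$ and the fixed sets, but not otherwise on the coefficients. We fix a radial function $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$.

\section{The forward problem and DN map}\label{sec:forward}

\subsection{Well-posedness}

We recall the following facts from \cite[Section~3]{KLZ22}. For each $f\in W^{s,p}(\R^n)$ there is exactly one $u\in f+\Wt$ with $\cB_\sigma(u,\varphi)=0$ for all $\varphi\in\Wt$. It minimizes $E_\sigma(v)=\cB_\sigma(v,v)$ over $f+\Wt$, and $[u]_{W^{s,p}(\R^n)}\le C[f]_{W^{s,p}(\R^n)}$. For real $t,t'$ one has
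\begin{equation}\label{eq:J}
\begin{split}
(J(t)-J(t'))(t-t')&\ge c|t-t'|^p,\\
|J(t)-J(t')|&\le C(|t|+|t'|)^{p-2}|t-t'| .
\end{split}
\end{equation}

We separate the interaction with the support of $f$ from the rest of the equation.

\begin{lemma}\label{lem:split}
Let $V\Subset\Omega_e$ be a nonempty open set and $f\in C_c^\infty(V)$. Let $u$ solve \eqref{eq:pde}, and put $w=1_\Omega u$. Let $\cB^V_\sigma$ be the form $\cB_\sigma$ with the integration restricted to $(\R^n\setminus V)^2$, and put
\[
\cN(y,t)=\int_V\sigma(x,y)k(x,y)J(t-f(x))\,dx .
\]
Then
\begin{equation}\label{eq:split}
\cB_\sigma^V(w,\varphi)+2\int_\Omega\cN(y,w(y))\varphi(y)\,dy=0\qquad\text{for all }\varphi\in\Wt .
\end{equation}
If $T\ge0$ and $\cN(y,-T)\le0\le\cN(y,T)$ for a.e.\ $y\in\Omega$, then $|w|\le T$.
\end{lemma}

\begin{proof}
We have $u=w$ outside $V$ and $\varphi=0$ in $V$. Hence \eqref{eq:split} is the weak equation, split according to whether $x$ or $y$ lies in $V$. Take $\varphi=(w-T)_+$. The first term is nonnegative. Since $\cN(y,\cdot)$ is strictly increasing, $\cN(y,w)>0$ wherever $w>T$. Therefore $\varphi=0$. The lower bound follows in the same way.
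\end{proof}

\subsection{DN maps}

The DN map is homogeneous of degree $p-1$. Hence, for $f\in C_c^\infty(W_1)$ and $g\in C_c^\infty(W_2)$,
\begin{equation}\label{eq:hom}
|\langle\Lambda_{\sigma_1}f-\Lambda_{\sigma_2}f,g\rangle|\le\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{W_1,W_2}\|f\|_{W^{s,p}}^{p-1}\|g\|_{W^{s,p}} .
\end{equation}
We also have $\langle\Lambda_\sigma f,f\rangle=E_\sigma(u_f)$.

\begin{lemma}\label{lem:pert}
Let $\sigma,\sigma'$ be coefficients, let $\|f\|_{W^{s,p}}\le1$, and let $u$ solve \eqref{eq:pde} for $\sigma$. Suppose that
\[
|\cB_{\sigma'}(u,\varphi)-\cB_\sigma(u,\varphi)|\le\varrho\|\varphi\|_{W^{s,p}}\quad\text{for all }\varphi\in W^{s,p}(\R^n).
\]
Then $|\langle\Lambda_\sigma f-\Lambda_{\sigma'}f,g\rangle|\le C(\varrho+\varrho^{1/(p-1)})\|g\|_{W^{s,p}}$. The hypothesis always holds with $\varrho=C\|\sigma-\sigma'\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $u'$ be the solution for $\sigma'$, and put $z=u-u'\in\Wt$. By \eqref{eq:J} and the two equations,
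\[
c\|z\|_{W^{s,p}}^p\le\cB_{\sigma'}(u,z)-\cB_{\sigma'}(u',z)=\cB_{\sigma'}(u,z)-\cB_\sigma(u,z)\le\varrho\|z\|_{W^{s,p}} .
\]
By \eqref{eq:J} and H\"older's inequality,
\[
|\cB_\sigma(u,g)-\cB_{\sigma'}(u',g)|\le(\varrho+C\|z\|_{W^{s,p}})\|g\|_{W^{s,p}}.
\]
This proves the estimate. The last assertion follows from H\"older's inequality.
\end{proof}

\section{Interior reconstruction}\label{sec:recon}

Throughout this section we work under the assumptions of Theorem~\ref{thm:main}, with $x_0=0$. Fix a bounded open set $\Omega^+\supset\overline\Omega$ whose closure does not contain $0$. Fix $T$ so that $|P\circ\cI|\le T-1$ on $\Omega^+$ for all $P\in\cP_d$ with $|P|\le1$.

\begin{lemma}[Exterior conditions]\label{lem:data}
There are $r_1>0$ and $\kappa_0=\kappa_0(n,p,\alpha,d)$ with the following property. For $0<r\le r_1$ there are $f\in C_c^\infty(B_r)$ with $\|f\|_{C^1}\le Cr^{-\kappa_0}$ and a number $M\ge cr^{-p-1}$, both determined by $r$, $P$ and $a$, such that
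\[
\cN_0(y,t):=\int_{B_r}a(x)k(x,y)J(t-f(x))\,dx
\]
satisfies
\begin{equation}\label{eq:linear}
\big\|M^{-1}\cN_0(y,t)-k(0,y)(t-U(y))\big\|_{C^1(\Omega^+\times[-T,T])}\le Cr .
\end{equation}
\end{lemma}

\begin{proof}
Take $r_1<1$ so small that $B_{2r_1}\subset W$ has positive distance from $\Omega^+$. All error terms below are estimated together with their first derivatives in $y\in\Omega^+$ and $t\in[-T,T]$.

\emph{Step 1: The slowly varying part.}
Fix $0\le\eta\in C_c^\infty(B_{1/2})$ with $\int\eta=1$. Put
\[
\eta_r=r^{-n}\eta(\cdot/r),\qquad \chi_r=\chi(\cdot/r),\qquad \mu_r=\int a\chi_r^{p-2}\,dx .
\]
Then $cr^n\le\mu_r\le Cr^n$. Let $\tilde a$ be the mollification of $a$ at scale $r^{(d+1)/\alpha}$. On $B_r$ we have $\tilde a\ge\lambda$ and $|a/\tilde a-1|\le Cr^{d+1}$. With $Q$ from Lemma~\ref{lem:poly}, define
\[
v=\mu_r\,\tilde a^{-1}\,Q(-\partial)\eta_r .
\]
Then $|v|\le Cr^{-d}$, the norm $\|v\|_{C^1}$ is bounded by a power of $1/r$, and $\chi_r=1$ on $\supp v$. Since $\|Q(-\partial)\eta_r\|_{L^1}\le Cr^{-d}$, integration by parts gives
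\[
\int a\,k\,v\,dx=\mu_r\Big(\int\eta_r\,Q(\partial_x)k\,dx+O(r)\Big)=\mu_r\big(k(0,y)U(y)+O(r)\big).
\]
Also $\int ak\chi_r^{p-2}\,dx=\mu_r(k(0,y)+O(r))$. Therefore
\begin{equation}\label{eq:slow}
\int a\,k\,\chi_r^{p-2}(t-v)\,dx=\mu_r\big(k(0,y)(t-U(y))+O(r)\big).
\end{equation}

\emph{Step 2: The amplitude.}
Let $\beta=\min\{1,p-2\}$ and $A=r^{-(2d+n+p+1)/\beta}$. For a frequency $\omega$ to be chosen, put
\[
f=z+v,\qquad z(x)=A\chi_r(x)\cos(\omega x_1).
\]
Let $c_0>0$ be the mean value of $(p-1)|\cos|^{p-2}$, and put $M=c_0A^{p-2}\mu_r$. Then $M\ge cr^{-p-1}$.

If $r_1$ is small, then $|t-v|\le Cr^{-d}\le A$. The function $J'$ is even, and it is $\beta$-H\"older on $[-2A,2A]$ with constant $CA^{p-2-\beta}$. Hence
\[
J(t-f)=-J(z)+J'(z)(t-v)+\mathcal R,\qquad|\mathcal R|+|\partial_t\mathcal R|\le CA^{p-2-\beta}r^{-2d}.
\]
By the choice of $A$, the contribution of $\mathcal R$ to $\cN_0$ is $O(Mr)$.

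\emph{Step 3: The frequency.}
We have
\[
J(z)=A^{p-1}\chi_r^{p-1}J(\cos\omega x_1),\qquad
J'(z)=(p-1)A^{p-2}\chi_r^{p-2}|\cos\omega x_1|^{p-2}.
\]
Put $\alpha'=\min\{\alpha,\beta\}$. If $\phi$ is bounded and $2\pi$-periodic with mean zero, and $G\in C^{\alpha'}(\R^n)$ is supported in $B_1$, then freezing $G$ on each period gives
\[
\Big|\int G(x)\phi(\omega x_1)\,dx\Big|\le C\omega^{-\alpha'}\|G\|_{C^{\alpha'}} .
\]
We apply this to $ak\chi_r^{p-1}$, $ak\chi_r^{p-2}$ and $akv$, and to their $y$-derivatives. Their $C^{\alpha'}$ norms in $x$ are bounded by a power of $1/r$.

Let $\omega$ be a sufficiently large fixed power of $1/r$. Then the periodic factors in $J(z)$ and $J'(z)$ can be replaced by their means, with an error $O(Mr)$ in $\cN_0$. The mean of $J(\cos)$ is zero, so
\[
\cN_0(y,t)=c_0A^{p-2}\int ak\chi_r^{p-2}(t-v)\,dx+O(Mr).
\]
Now \eqref{eq:linear} follows from \eqref{eq:slow}. The norm $\|f\|_{C^1}$ is bounded by a power of $1/r$.
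\end{proof}

Decreasing $r_1$, we obtain from \eqref{eq:linear} that
\[
cM\le\partial_t\cN_0\le CM\quad\text{on }\Omega^+\times[-T,T].
\]
Moreover, $\cN_0(y,\cdot)$ has a unique zero $U^*(y)\in(-T,T)$. By \eqref{eq:linear} and the implicit function theorem,
\begin{equation}\label{eq:Ustar}
|U^*-U|\le Cr,\qquad|\nabla U^*|\le C\qquad\text{in }\Omega^+ .
\end{equation}
In particular $U^*$ is uniformly Lipschitz on $\overline\Omega$.

\begin{lemma}[Convergence of the solutions]\label{lem:conv}
Let $f$ be as in Lemma~\ref{lem:data}, and let $u$ solve \eqref{eq:pde}. If $r_1$ is small enough, then $|u|\le T$ in $\Omega$ and
\[
\|u-U\|_{L^1(\Omega)}\le Cr^{1/2},\qquad[u-U]^p_{W^{s,p}(\Omega')}\le Cr^{(1-s)/2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} with $V=B_r$. Since $\sigma$ factorizes, $\cN(y,t)=b(y)\cN_0(y,t)$. Thus $w=1_\Omega u$ satisfies $|w|\le T$, and in $\Omega$
\begin{equation}\label{eq:coercive}
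\cN(y,w)(w-U^*)\ge cM|w-U^*|^2,\qquad|\cN(y,w)|\le CM .
\end{equation}

\emph{Step 1: The $L^1$ estimate.}
Put $U_r=\min\{1,\dist(\cdot,\R^n\setminus\Omega)/r\}\,U^*$ in $\Omega$ and $U_r=0$ elsewhere. This function has Lipschitz constant at most $C/r$, so $U_r\in\Wt$ and $E_\sigma(U_r)\le Cr^{-p}$. It differs from $U^*$ on a subset of $\Omega$ of measure at most $Cr$. By convexity,
\[
\cB_\sigma^V(w,w-U_r)\ge-\tfrac1pE_\sigma(U_r).
\]
Testing \eqref{eq:split} with $w-U_r$ and using \eqref{eq:coercive}, we find
\[
M\|w-U^*\|^2_{L^2(\Omega)}\le Cr^{-p}+CMr\le CMr .
\]
Together with \eqref{eq:Ustar}, this proves the $L^1$ estimate.

\emph{Step 2: The seminorm.}
We use a Caccioppoli argument of the usual type, cf.\ \cite{DKP16}. Let $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$ and $\psi=1$ on $\Omega'$. Put $\varphi=\psi^p(w-U^*)$. By \eqref{eq:split} and \eqref{eq:coercive},
\[
\cB^V_\sigma(w,\varphi)\le0 .
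\]
Let $\tau=r^{1/(2p)}$. We may assume that $\tau<\dist(\supp\psi,\partial\Omega)$. Since $w$ is bounded, the part of $\cB_\sigma^V(w,\varphi)$ over $|x-y|\ge\tau$ has absolute value at most
\[
C\tau^{-sp}\|\varphi\|_{L^1}\le C\tau^{-sp}r^{1/2}.
\]
In the remaining part only pairs $x,y\in\Omega$ contribute. By symmetry let $\psi(x)\ge\psi(y)$. Then
\[
\delta\varphi=\psi(x)^p(\delta w-\delta U^*)+(w-U^*)(y)\,\delta(\psi^p),\qquad|\delta(\psi^p)|\le C\psi(x)^{p-1}|x-y| .
\]
Young's inequality gives
\[
J(\delta w)\,\delta\varphi\ge\tfrac12\psi(x)^p|\delta w|^p-C|x-y|^p .
\]
It follows that
\[
\int_{(\Omega'\times\Omega')\cap\{|x-y|<\tau\}}k\,|\delta w|^p\,dxdy\le C\tau^{p(1-s)}+C\tau^{-sp}r^{1/2}=Cr^{(1-s)/2}.
\]
The same bound holds for $U$, which is Lipschitz. The part of $[w-U]^p_{W^{s,p}(\Omega')}$ over $|x-y|\ge\tau$ is at most $C\tau^{-sp}\|w-U\|_{L^p(\Omega)}^p\le Cr^{(1-s)/2}$.
\end{proof}

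\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi_N$ be the function $f$ of Lemma~\ref{lem:data} for $r=r_1N^{-2p/(1-s)}$. Then (i)--(iii) follow from Lemmas~\ref{lem:data} and~\ref{lem:conv}.

The coefficient $\sigma'$ factorizes on $W$ with the same exterior factor. Hence its solutions $u_N'$ also satisfy (iii). Put
\[
\mathcal D(v)=\int_{\Omega'\times\Omega'}(\sigma-\sigma')\,k\,|\delta v|^p\,dxdy .
\]
For $v\in W^{s,p}(\R^n)$ this equals $E_\sigma(v)-E_{\sigma'}(v)$. Since $u_N$ and $u_N'$ are minimizers,
\[
\mathcal D(u_N)\le E_\sigma(u_N)-E_{\sigma'}(u_N')\le\mathcal D(u_N').
\]
The middle term is $\langle\Lambda_\sigma\Phi_N-\Lambda_{\sigma'}\Phi_N,\Phi_N\rangle$. By (iii), both outer terms differ from $\mathcal D(U)$ by at most $C/N$. This proves \eqref{eq:recon}.
\end{proof}

\section{Proofs of Theorems \ref{thm:cond} and \ref{thm:kernel}}\label{sec:stab}

In both proofs, $\eps>0$ is an upper bound for the distance between the two DN maps. The left-hand sides of the estimates are bounded a priori, so we may assume that $\eps$ is small.

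\begin{proof}[Proof of Theorem~\ref{thm:cond}]
\emph{Step 1: Reduction to conductivities that agree on the measurement sets.}
Suppose that $W_1\cap W_2$ contains a ball $W_0$ with $W_0\Subset\Omega_e$. Both conductivities are continuous in $W_0$. Hence the exterior stability estimate \cite[Proposition~1.3]{KLZ22} gives
\[
\|\gamma_1-\gamma_2\|_{L^\infty(W_0)}\le\eps .
\]
Redefine $\gamma_2$ to be $\gamma_1$ in $W_0$. By Lemma~\ref{lem:pert}, this changes its DN map by at most $C\eps^{1/(p-1)}$. Replace $W_1$ and $W_2$ by $W_0$, and $\eps$ by $C\eps^{1/(p-1)}$. We may thus assume in all cases that $\gamma_1=\gamma_2$ in $W_1\cup W_2$.

\emph{Step 2: A linear transform of the conductivity.}
Put $a_j=\gamma_j^{1/2}$. Choose a ball $W\Subset W_1$ with center $x_0$, and a nonzero function $0\le g\in C_c^\infty(W_2\setminus\overline W)$. The function
\[
G(y)=\int a_j(x)g(x)k(x,y)\,dx
\]
is the same for $j=1,2$. Near $\overline\Omega$ it is smooth, with uniform bounds on its derivatives and a uniform positive lower bound.

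Let $P\in\cP_1$ with $|P|\le1$. Both coefficients factorize on $W$ with the same exterior factor, after adjusting $L$. Theorem~\ref{thm:main} therefore gives one sequence $\Phi_N$ for both. The solutions $u_{N,j}$ vanish near $\supp g$, so
\[
\langle\Lambda_{\gamma_j}\Phi_N,g\rangle=-2\int_Wa_jG\,J(\Phi_N)\,dy-2\int_\Omega a_jG\,J(u_{N,j})\,dy .
\]
By (ii) and (iii) of Theorem~\ref{thm:main},
\begin{equation}\label{eq:reconcond}
\int_\Omega a_jG\,J(P\circ\cI)\,dy=-\frac12\langle\Lambda_{\gamma_j}\Phi_N,g\rangle-\int_Wa_jG\,J(\Phi_N)\,dy+O(1/N).
\end{equation}
The integral over $W$ does not depend on $j$. Subtracting and using \eqref{eq:hom} and (i), we get
\[
\Big|\int_\Omega(a_1-a_2)G\,J(P\circ\cI)\,dy\Big|\le C\big(N^{-1}+\eps N^{\kappa(p-1)}\big).
\]
Take $N$ comparable to $\eps^{-\theta_0}$, where $\theta_0=1/(1+\kappa(p-1))$. By homogeneity,
\begin{equation}\label{eq:radon}
\Big|\int_\Omega(a_1-a_2)G\,J(P\circ\cI)\,dy\Big|\le C\eps^{\theta_0}|P|^{p-1}\qquad\text{for all }P\in\cP_1 .
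\end{equation}

\emph{Step 3: Inversion.}
Identify $\cP_1$ with $\R^{n+1}$, so that $P(\cI(y))=\xi(y)\cdot P$ with $\xi(y)=(1,\cI(y))$. Let $m$ be as in Lemma~\ref{lem:levy}, and let $\varphi\in C_c^\infty(\R^n)$. Using a fixed cutoff near $\overline\Omega$, choose $\tilde\varphi\in C^\infty(\R^n)$, supported in a fixed ball, with
\[
\tilde\varphi\circ\cI=\varphi/G\ \text{ in }\Omega,\qquad\|\tilde\varphi\|_{C^m}\le C\|\varphi\|_{C^m}.
\]
Put $\Theta(\xi_0,\xi')=J(\xi_0)\tilde\varphi(\xi'/\xi_0)$, extended by zero to $\xi_0=0$. This function is odd, homogeneous of degree $p-1$ and smooth away from the origin. It satisfies $\Theta(\xi(y))=\varphi(y)/G(y)$ in $\Omega$. Lemma~\ref{lem:levy} with $F=J$, Fubini's theorem and \eqref{eq:radon} give
\[
\Big|\int_\Omega(a_1-a_2)\varphi\,dy\Big|\le C\eps^{\theta_0}\|\varphi\|_{C^m}.
\]
Both estimates now follow from Lemma~\ref{lem:interp}.
\end{proof}

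\begin{remark}
The proof is constructive. Once $\gamma$ is known in the measurement sets, \eqref{eq:reconcond} gives $\int_\Omega\gamma^{1/2}G\,J(P\circ\cI)\,dy$ as a limit of measured quantities. Integrating in $P$ against the function $\psi$ of Lemma~\ref{lem:levy} yields $\int_\Omega\gamma^{1/2}\varphi\,dy$. Only one test function $g$ is used.
\end{remark}

For Theorem~\ref{thm:kernel} we need to recover a pair of points from the differences of polynomials at these points. Fix $x_0\in W$. For distinct $x,y\in\Omega$ define $\xi(x,y)\in\cP_5$ by
\[
\xi(x,y)\cdot P=P(\cI(x))-P(\cI(y)),\qquad P\in\cP_5 .
\]
The map $\cI$ is bi-Lipschitz on $\overline\Omega$. Hence $\xi$ is Lipschitz, and $|\xi(x,y)|$ is comparable to $|x-y|$. Put $\hat\xi=\xi/|\xi|$.

\begin{lemma}\label{lem:secant}
If $|\hat\xi(x,y)\pm\hat\xi(x',y')|\le\rho$ for one choice of sign, then $(x,y)$ lies within distance $C\rho^{1/4}$ of $(x',y')$ or of $(y',x')$.
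\end{lemma}

\begin{proof}
Denote images under $\cI$ by capital letters, and let
\[
P(Z)=|Z-X'|^2\,|Z-Y'|^2\,\frac{(Z-Y)\cdot(X-Y)}{|X-Y|}.
\]
Then $P\in\cP_5$, $|P|\le C$ and $\xi(x',y')\cdot P=0$. Therefore
\[
|X-X'|^2|X-Y'|^2|X-Y|=\xi(x,y)\cdot P\le C\rho|X-Y| .
\]
So $x$ lies within $\rho'=C\rho^{1/4}$ of $\{x',y'\}$. By symmetry the same is true of $y$, and each of $x',y'$ lies within $\rho'$ of $\{x,y\}$.

Say $|x-x'|\le\rho'$. If $|y-y'|\le\rho'$, we are done. Otherwise $|y-x'|\le\rho'$ and $|y'-x|\le\rho'$, which is the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Put $h=\sigma_1-\sigma_2$. We use \eqref{eq:recon} with $d=5$, then \eqref{eq:hom} and (i), and choose $N$ as before. With $\theta_0=1/(1+\kappa p)$ this gives
\[
\Big|\int_{\Omega\times\Omega}h\,k\,|\xi\cdot P|^p\,dxdy\Big|\le C\eps^{\theta_0}|P|^p\qquad\text{for all }P\in\cP_5 .
\]
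The measure $d\nu=k|\xi|^p\,dxdy$ on $\Omega\times\Omega$ is finite, since $s<1$. By Lemma~\ref{lem:levy} with $F(t)=|t|^p$, every smooth even function $\vartheta$ on the unit sphere of $\cP_5$ satisfies
\begin{equation}\label{eq:cosine}
\Big|\int h\,\vartheta(\hat\xi)\,d\nu\Big|\le C\eps^{\theta_0}\|\vartheta\|_{C^m}.
\end{equation}

Let $\varphi\in C_c^\infty(\R^{2n})$ with $\|\varphi\|_{C^1}\le1$. As $h$ is symmetric, we may assume that $\varphi$ is symmetric. For $0<\tau<1$ put
\[
\varphi_\tau=\frac{\big(1-\chi((x-y)/\tau)\big)\,\varphi}{k\,|\xi|^p}\qquad\text{on }\Omega\times\Omega .
\]
This is a symmetric function with Lipschitz norm at most $C\tau^{-p-1}$, and
\[
\Big|\int h\varphi\,dxdy-\int h\varphi_\tau\,d\nu\Big|\le C\tau^n .
\]
By Lemma~\ref{lem:secant}, the rule $\vartheta(\pm\hat\xi(x,y))=\varphi_\tau(x,y)$ defines an even function on a subset of the sphere. Its $C^{1/4}$ norm is at most $C\tau^{-p-1}$. Extend it to an even function on $\cP_5$ with a comparable norm, and mollify at a scale $\rho<1$. The result $\vartheta_\rho$ is even and satisfies
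\[
|\vartheta_\rho(\hat\xi)-\varphi_\tau|\le C\tau^{-p-1}\rho^{1/4},\qquad\|\vartheta_\rho\|_{C^m}\le C\tau^{-p-1}\rho^{-m}.
\]
Now \eqref{eq:cosine} gives
\[
\Big|\int h\varphi\,dxdy\Big|\le C\tau^n+C\tau^{-p-1}\big(\rho^{1/4}+\eps^{\theta_0}\rho^{-m}\big).
\]
Choose $\rho=\eps^{4\theta_0/(4m+1)}$ and $\tau=\rho^{1/(4(n+p+1))}$. The right-hand side is then bounded by $C$ times a positive power of $\eps$. Lemma~\ref{lem:interp} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:even}}\label{sec:even}

For even $p$ the function $J$ is a polynomial. We show that the solutions are then smooth, uniformly in the exterior value, so that they hardly detect rapid oscillations of the coefficient.

\begin{lemma}[Uniform interior smoothness]\label{lem:smooth}
Let $p$, $s$ and $W$ be as in Theorem~\ref{thm:even}. Let $B\Subset\Omega$ be a ball and $K\in\N$. If $\sigma=1$, $f\in C_c^\infty(W)$ and $\|f\|_{W^{s,p}}\le1$, then the solution of \eqref{eq:pde} satisfies $\|u\|_{W^{K,\infty}(B)}\le C_K$.
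\end{lemma}

\begin{proof}
For $p=2$ this is the classical interior estimate for $s$-harmonic functions, which follows from their Poisson representation \cite{La72}. Let $p\ge4$ and $sp<1$. Put $q=p-1$, so that $q\ge3$ is odd and $J(t)=t^q$. We may assume $f\ne0$.

\emph{Step 1: Normalization.}
Put $w=1_\Omega u$ and
\[
h(y)=\int_Wk(x,y)f(x)^q\,dx,\qquad S=\|w\|_{L^\infty}+\|f\|_{L^{q-1}},\qquad S_0=\|u\|_{L^{q-1}(\R^n)} .
\]
Every derivative of $h$ is bounded near $\overline\Omega$, uniformly in $f$. Apply Lemma~\ref{lem:split} with $V=W$ and expand $(t-f)^q$. H\"older's and Young's inequalities give, for $y\in\Omega$ and $t\ge0$,
\[
\pm\cN(y,\pm t)\ge ct^q-C\|f\|_{L^{q-1}}^q-|h(y)| .
\]
Consequently
\begin{equation}\label{eq:S}
S^q\le C\big(\|h\|_{L^\infty(\Omega)}+\|f\|_{L^{q-1}}^q\big)\le C,\qquad S_0\le CS .
\end{equation}

Let $\varphi\in C_c^\infty(\Omega)$. Since $sp<1$, we have $\int k|\delta\varphi|\,dx\le C\|\varphi\|_{C^1}$ for all $y$. Hence \eqref{eq:split} gives
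\[
\Big|\int h\varphi\,dy\Big|\le C\big(\|w\|_{L^q}^q+\|f\|^q_{L^{q-1}}\big)\|\varphi\|_{C^1}\le CSS_0^{q-1}\|\varphi\|_{C^1}.
\]
For $y\in\overline\Omega$ and small $\rho$, the set $\Omega\cap B_\rho(y)$ contains a ball of radius $c\rho$. On this ball, compare $h$ with its Taylor polynomial of degree $l-1\ge K$ at $y$. Since all norms on polynomials of fixed degree are equivalent, we obtain
\[
\|h\|_{C^K(\overline\Omega)}\le C_l\big(SS_0^{q-1}\rho^{-n-1-K}+\rho^{l-K}\big).
\]
Taking $l$ large and optimizing in $\rho$ gives, for each $0<\eta\le1/2$,
\[
\|h\|_{C^K(\overline\Omega)}\le C_\eta(SS_0^{q-1})^{1-\eta}.
\]
Inserting this in \eqref{eq:S} shows that $(S_0/S)^{q-1}\ge c_\eta S^{2q\eta}$.

Now divide $u$ and $f$ by $S$, and keep the notation $u,f,h$ for the resulting functions. With $R=C_\eta S^{-2q\eta}\ge1$ and a larger $C_\eta$, we have
\begin{equation}\label{eq:norm}
|u|\le1\text{ in }\Omega,\quad\|f\|_{L^{q-1}}\le1,\quad\|u\|_{L^{q-1}}^{q-1}\ge R^{-1},\quad\|h\|_{C^K(\overline\Omega)}\le R .
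\end{equation}
We shall prove that \eqref{eq:norm} implies
\begin{equation}\label{eq:goal}
\|u\|_{W^{K,\infty}(B)}\le CR^{\beta},
\end{equation}
with $C$ and $\beta$ independent of $\eta$. The original solution then has norm at most $C_\eta S^{1-2q\eta\beta}$. For small $\eta$ this is bounded, by \eqref{eq:S}.

\emph{Step 2: Splitting the kernel.}
Let $B$ be centered at the origin, and fix a larger concentric ball $B^*\Subset\Omega$. For small $\rho$ write $k=k_\rho+k^\rho$, where $k_\rho=\chi((x-y)/\rho)\,k$. In $B^*$ the equation reads, in the weak sense,
\begin{equation}\label{eq:local}
\begin{gathered}
\int k_\rho(x,y)(u(y)-u(x))^q\,dx+\Pi(y,u(y))=0,\\
\Pi(y,t)=\int k^\rho(x,y)(t-u(x))^q\,dx .
\end{gathered}
\end{equation}
The function $\Pi$ is a polynomial in $t$. By \eqref{eq:norm}, its coefficients have $C^K(B^*)$ norms at most $CR\rho^{-n-sp-K}$.

The exponent $q-1$ is even, and $u$ vanishes on a fixed ball outside $\Omega\cup W$. For $y\in B^*$ and $\rho\le c/R$ we therefore have
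\begin{equation}\label{eq:damp}
\begin{split}
\partial_t\Pi(y,t)&\ge c|t|^{q-1}+c\int_{(\Omega\cup W)\setminus B_\rho(y)}|t-u|^{q-1}\,dx\\
&\ge c\int_{(\Omega\cup W)\setminus B_\rho(y)}|u|^{q-1}\,dx\ \ge\ \frac{c_1}R
\end{split}
\end{equation}
with a constant $c_1>0$.

\emph{Step 3: A maximum principle.}
Let $0<\ell<1$ and $B_{t+2\ell}\subset B^*$. Choose
\[
\rho=c_2(\ell/R)^{1/(1-sp)}
\]
with $c_2$ small. Then $\rho\le\ell/2$, and \eqref{eq:damp} holds. Suppose that a bounded function $v$ solves
\begin{equation}\label{eq:lin}
\int\mathfrak a(x,y)k_\rho(x,y)(v(y)-v(x))\,dx+\mathfrak m(y)v(y)=F(y)
\end{equation}
weakly in $B_{t+\ell}$, where $\mathfrak a$ is symmetric, $0\le\mathfrak a\le C$ and $\mathfrak m\ge c_1/R$. Assume either that $v\in W^{s,p}$ and $\mathfrak a\le C(|\delta u|+|\delta v|)^{p-2}$, or that $\int\mathfrak ak_\rho\,dx$ is bounded. We claim that
\begin{equation}\label{eq:max}
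\|v\|_{L^\infty(B_t)}\le\tfrac12\|v\|_{L^\infty(B_{t+2\ell})}+CR\|F\|_{L^\infty}.
\end{equation}
Put $Z=\|v\|_{L^\infty(B_{t+2\ell})}$ and
\[
\phi(y)=\frac R{c_1}\|F\|_{L^\infty}+Z\Big(\frac12+\frac{(|y|-t)_+}\ell\Big).
\]
Since $sp<1$, we have
\[
\int\mathfrak ak_\rho|\delta\phi|\,dx\le CZ\rho^{1-sp}/\ell\le\frac{c_1Z}{2R}.
\]
Hence $\phi$ is a supersolution of \eqref{eq:lin}. Also $\phi\ge|v|$ on $B_{t+2\ell}\setminus B_{t+\ell/2}$. Under either assumption, $(v-\phi)_+$ is an admissible test function. Testing the inequality for $v-\phi$ with it gives $v\le\phi$. The same argument applies to $-v$, and \eqref{eq:max} follows.

\emph{Step 4: Induction on the number of derivatives.}
Let $0\le j<K$. Suppose that the $W^{j,\infty}$ norm of $u$ on a ball between $B$ and $B^*$ is bounded by a power of $R$. For $j=0$ this holds by \eqref{eq:norm}. Let $\partial^\nu$ be a derivative of order $j$. For a small vector $e$, put $\Delta_e\varphi=\varphi(\cdot+e)-\varphi$ and $v=\Delta_e\partial^\nu u$. We show that $v$ satisfies \eqref{eq:lin} on slightly smaller balls, with
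\begin{equation}\label{eq:F}
\|F\|_{L^\infty}\le C(R/\ell)^{\beta'}|e|
\end{equation}
for some $\beta'=\beta'(n,s,p,K)$.

For $j=0$, subtract \eqref{eq:local} from its translate. This gives \eqref{eq:lin} with
\[
\mathfrak a=q\int_0^1(\delta u+\tau\,\delta v)^{q-1}\,d\tau .
\]
Here $\mathfrak m$ is an average of $\partial_t\Pi$, and $F$ comes from the $y$-dependence of $\Pi$. Thus \eqref{eq:F} holds.

For $j\ge1$ the function $u$ is Lipschitz, so \eqref{eq:local} holds pointwise. Write its first term as
\[
\int k_\rho(z,0)\,(u(y)-u(y-z))^q\,dz
\]
and apply $\partial^\nu$. We obtain integrals of products of $q$ factors $\delta\partial^{\nu_i}u$, where $\sum\nu_i=\nu$. At most one factor has order $j$. Every other factor is a difference of a Lipschitz function, so it is $O(|z|)$, and $\Delta_e$ applied to it is $O(|e|)$. In particular all these integrals converge absolutely.

Now apply $\Delta_e$ and the discrete Leibniz rule. If $\Delta_e$ falls on a factor of order $j$, we get the first term of \eqref{eq:lin} with $\mathfrak a=q(\delta u)^{q-1}$. For this choice $\int\mathfrak ak_\rho\,dx$ is bounded. Otherwise $\Delta_e$ produces a factor $O(|e|)$. Since $q\ge3$, one of the remaining factors is $O(|z|)$. As $\int k_\rho|z|\,dz\le C$, these terms obey \eqref{eq:F}.

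Finally, $\partial^\nu[\Pi(y,u)]$ equals $\partial_t\Pi(y,u)\,\partial^\nu u$ plus a function whose Lipschitz constant is bounded by a power of $R/\ell$. Applying $\Delta_e$ gives $\mathfrak mv$ with $\mathfrak m=\partial_t\Pi(y,u)$, and further terms that obey \eqref{eq:F}.

In both cases \eqref{eq:max} yields
\[
\|v\|_{L^\infty(B_t)}\le\tfrac12\|v\|_{L^\infty(B_{t+2\ell})}+C(R/\ell)^{\beta'+1}|e|
\]
for all admissible $t$ and $\ell$. The standard iteration lemma \cite[Lemma~6.1]{Gi03} removes the first term on the right. It gives $|v|\le CR^{\beta'+1}|e|$ on a smaller ball that still contains $\overline B$. This is the required $W^{j+1,\infty}$ bound. After $K$ steps we reach \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Choose two balls $B',B''\Subset\Omega'$ with disjoint closures. Choose cutoff functions $\chi'\in C_c^\infty(B')$ and $\chi''\in C_c^\infty(B'')$ with values in $[0,1]$, equal to $1$ on smaller balls. Put
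\[
g'(x)=\chi'(x)\cos(\omega x_1),\qquad g''(x)=\chi''(x)\cos(\omega x_1),
\]
and
\[
\sigma_\omega(x,y)=1+\omega^{-m}\big(g'(x)g''(y)+g''(x)g'(y)\big).
\]
For large $\omega$ these are smooth coefficients, bounded in $C^m$, with $\|\sigma_\omega-1\|_{L^\infty}=\omega^{-m}$.

Let $f\in C_c^\infty(W)$ with $\|f\|_{W^{s,p}}\le1$, and let $u$ be the solution for $\sigma=1$. For $\varphi\in W^{s,p}(\R^n)$,
\[
\cB_{\sigma_\omega}(u,\varphi)-\cB_1(u,\varphi)
=2\omega^{-m}\int_{B'\times B''}g'(x)g''(y)\,k\,(\delta u)^{p-1}(\varphi(x)-\varphi(y))\,dxdy .
\]
By Lemma~\ref{lem:smooth}, every derivative of $k\,(\delta u)^{p-1}$ is bounded on $B'\times B''$, uniformly in $f$. In the term containing $\varphi(x)$, integrate by parts $K$ times in $y_1$. In the term containing $\varphi(y)$, do the same in $x_1$. The integral is then at most $C_K\omega^{-K}\|\varphi\|_{L^1(\Omega)}$ in absolute value. Lemma~\ref{lem:pert} gives
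\[
\|\Lambda_{\sigma_\omega}-\Lambda_1\|_{W,W}\le C_K\,\omega^{-K/(p-1)} .
\]
Since $K$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
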